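# Every aperiodic system simulates every random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an aperiodic probability preserving map, $\nu$ any law on $\mathbb R^d$, and $b_n\to\infty$ arbitrarily slowly. We construct a function $f$ with law exactly $\nu$ whose Birkhoff sums are almost surely within $o(b_n)$ of a random walk with step law $\nu$. In zero entropy this rate is optimal. We also prove a version in probability for an arbitrary stationary sequence. Consequently, every aperiodic system realises all stable functional, almost sure and lattice local limit theorems. It also has every self-similar process of positive index with stationary increments as a scaling limit.

## 1. Introduction

Throughout, $(X,\mathcal B,m)$ is a standard probability space and $T:X\to X$ is measure preserving and aperiodic, meaning that the periodic points form a null set. We assume neither ergodicity nor invertibility.

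We use the maximum norm on $\mathbb R^d$. For sequences $z,z'$ write
$$S_nz=z_0+\dots+z_{n-1},\qquad \Delta_n(z,z')=\max_{0\le j\le n}|S_jz-S_jz'|.$$
In this notation a function $f$ on $X$ stands for the sequence $(f\circ T^i)_{i\ge0}$. Stable laws $S_\alpha(\sigma,\beta,0)$ are parametrised as in [ST].

### Previous results

Burton and Denker [BD] showed that every aperiodic system carries a function satisfying the central limit theorem. Volný [V] obtained weak and strong invariance principles. Thouvenot and Weiss [TW] realised every law as a distributional limit of normalised Birkhoff sums; see also [AW]. Kosloff and Volný [KV2] proved that if $T$ is ergodic and $0<\alpha<2$, every symmetric $\alpha$-stable law is the limit of $n^{-1/\alpha}S_nf$ for some $f$.

The strongest further results I know are the following.

* **Stable processes.** Kosloff and Volný [KV3] obtained functional convergence to $\alpha$-stable Lévy motion for $\alpha<1$, and for $1\le\alpha<2$ in the symmetric case. For skewed laws with $1<\alpha<2$ they obtained the one-dimensional limit theorem. They raised the question of general stable motions with $1\le\alpha<2$.
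* **Almost sure approximation.** Kosloff and Volný [KV4] obtained a Gaussian almost sure invariance principle with error $o(\sqrt n/(\log\log n)^{1/p})$ for every $p>2$.
* **Local limits.** Gaussian lattice local limit theorems were proved in [KV1] for $d=1$, and by Kosloff and Sanadhya [KS] for all $d$.
* **Non-ergodic systems.** Chandgotia, Kosloff and Sanadhya [CKS] removed the ergodicity assumption from the local and stable limit theorems of Kosloff and Volný, for invertible $T$.
* **Self-similar processes.** Lacey [Lac] obtained convergence of finite-dimensional distributions to certain self-similar processes with a spectral representation. These include fractional Brownian motions, Hermite processes and harmonizable fractional stable motions.

### New results

The first theorem reproduces an arbitrary random walk, with no assumption on its step law.

**Theorem A.** *Let $\nu$ be a Borel probability measure on $\mathbb R^d$. Let $b_n>0$ tend to infinity, and let $p_n>0$ be arbitrary. There are a measurable $f:X\to\mathbb R^d$ with law $\nu$, and i.i.d. random variables $\zeta_0,\zeta_1,\dots$ on $(X,m)$ with law $\nu$, such that*
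$$m\big(\Delta_n(f,\zeta)>b_n\big)\le p_n\qquad\text{for all }n\ge1. \tag{1}$$

*Suppose moreover that $\nu$ is carried by $\mathbb Z^d$ and satisfies a local limit theorem*
$$\sup_{y\in\mathbb Z^d}\Big|s_n^d\,\nu^{*n}(y)-\varrho\Big(\frac{y-c_n}{s_n}\Big)\Big|\to0, \tag{2}$$
*where $s_n$ is regularly varying of positive index and $\varrho$ is uniformly continuous. Then $f$ can be chosen so that, in addition, (2) holds with $m(S_nf=y)$ in place of $\nu^{*n}(y)$.*

Applying (1) with $\sqrt{b_n}$ and $p_n=2^{-n}$, the Borel–Cantelli lemma gives
$$|S_nf-S_n\zeta|=o(b_n)\quad\text{almost surely}.$$

The second theorem drops independence.

**Theorem B.** *Let $\xi=(\xi_i)$ be a stationary sequence in $\mathbb R^d$, and let $b_n>0$ tend to infinity. There is a measurable $f:X\to\mathbb R^d$ and, for each $n$, a copy $\xi^{(n)}$ of $\xi$ on an extension of $(X,m)$, such that*
$$\mathbb P\big(\Delta_n(f,\xi^{(n)})>b_n\big)\to0 .$$
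*If $\xi$ is ergodic, $f$ can be chosen with the same law as $\xi_0$.*

Section 8 shows that the condition $b_n\to\infty$ is necessary in every zero entropy system, and that Theorem B has no almost sure version in general.

Below, $D[0,1]$ carries the Skorokhod $J_1$ topology.

**Corollary C.**

*(a) Let $0<\alpha\le2$, $\sigma>0$, $\beta\in[-1,1]$ and $b_n\to\infty$. Put $e_n=\frac2\pi\sigma\beta\ln n$ if $\alpha=1$, and $e_n=0$ otherwise. There are a function $f$ with law $S_\alpha(\sigma,\beta,0)$, and an $S_\alpha(\sigma,\beta,0)$ Lévy motion $L$ on an extension of $(X,m)$, such that $|S_nf-L_n|=o(b_n)$ almost surely and*
$$n^{-1/\alpha}\big(S_{\lfloor nt\rfloor}f-\lfloor nt\rfloor e_n\big)\Rightarrow L_t\quad\text{in }D[0,1].$$

*(b) Let $\nu$ be a law on $\mathbb R$ in the domain of attraction of a non-degenerate stable law. Some $f$ with law $\nu$ satisfies the same functional limit theorem as the $\nu$-random walk, with the same constants. If $\nu$ is carried by $\mathbb Z$ and has maximal span $1$, then $f$ can be chosen to satisfy the stable local limit theorem as well.*

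**Corollary D.** *Let $(W_t)_{t\ge0}$ be an $\mathbb R^d$-valued process with stationary increments which is self-similar of index $H>0$. There is an $f$ such that the finite-dimensional distributions of $n^{-H}S_{\lfloor nt\rfloor}f$ converge to those of $W$. If $W$ has càdlàg paths, the convergence holds in $D([0,1],\mathbb R^d)$.*

Corollary C contains the main theorem of [KV2] and settles the cases left open in [KV3]. For $\alpha=2$ it replaces the error term of [KV4] by an arbitrarily slowly diverging one. To my knowledge, its almost sure and local statements for $\alpha<2$ are also new, as is the freedom to prescribe the law of $f$. For instance, Theorem A applied to a lazy simple random walk gives the local limit theorems of [KV1, KS] with a finite-valued $f$.

By Lamperti's theorem [Lam], scaling limits are self-similar under mild regularity conditions. Corollary D is a converse valid in every aperiodic system, and it needs no spectral representation.

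### Method

Cut an i.i.d. sequence into long blocks. Sort each block, then shuffle it by a uniform random permutation. This operation has three useful properties.

1. It preserves the law of the sequence.
2. It changes partial sums by a bounded amount, provided blocks with very large entries are left alone.
3. Locally, the output is almost determined by the permutation alone, because a long sorted block is almost deterministic.

We compose such operations from very large scales down to small ones. By the third property the original sequence is forgotten, and the limit is a function of the permutations only. By the second, the permutations at a given scale need to be truly random only until $b_n$ exceeds their effect. Rokhlin towers supply randomness for any finite time. For dependent sequences the first property fails. We compensate by using the $k$-th operation only with probability $1/k$.

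Copying independent randomness into a system scale by scale comes from [V, KV1, KV2]. Permuting blocks in towers is a classical device in orbit equivalence; see [FF]. Gradual modifications of tower constructions appear in [TW, AW]. The convergence argument is in the spirit of coupling from the past [PW].

## 2. A copying lemma

The measure $m$ is non-atomic, since a point of positive mass would be periodic by Poincaré recurrence. We use two classical results.

* **Rokhlin's lemma** (see [HS] for non-invertible maps). For $h\ge1$ and $\varepsilon>0$ there is $B\in\mathcal B$ such that the sets $T^{-j}B$, $0\le j<h$, are disjoint and have total measure greater than $1-\varepsilon$.
* **Lyapunov's theorem** (see [DWW]). Given finitely many finite non-atomic measures $\mu_i$ on a space $B$ and a finite probability vector $(q_u)$, there is a measurable partition $(B_u)$ of $B$ with $\mu_i(B_u)=q_u\mu_i(B)$ for all $i,u$.

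**Lemma 1.** *Let $\eta$ be a finite-valued measurable function on $X$, and let $\Theta$ be a stationary process with a finite alphabet $\mathcal A$. Let $\ell\ge0$ and $0<\gamma<1$. There are measurable maps $g:X\to\mathcal A$ and $U:X\to\mathcal A^{\ell+1}$ such that $U$ is independent of $\eta$, has the law of $(\Theta_0,\dots,\Theta_\ell)$, and satisfies*
$$m\big(U\ne(g,g\circ T,\dots,g\circ T^\ell)\big)<\gamma .$$

*Proof.* Take $h>2\ell/\gamma$ and a Rokhlin set $B$ for $h$ and $\varepsilon=\gamma/2$. Then $G=\bigcup_{\ell\le j<h}T^{-j}B$ has measure greater than $1-\gamma$.

For $0\le j<h$ and each value $e$ of $\eta$, define a measure on $B$ by
$$\mu_{j,e}(F)=m(T^{-j}F\cap\{\eta=e\}).$$
These measures are dominated by $m$, hence non-atomic. By Lyapunov's theorem there is a map $\omega:B\to\mathcal A^h$ which has the law of $(\Theta_0,\dots,\Theta_{h-1})$ under the normalisation of every non-zero $\mu_{j,e}$.

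Put $g(x)=\omega(T^jx)_{h-1-j}$ for $x\in T^{-j}B$, $0\le j<h$, and let $g$ be constant elsewhere. If $x\in T^{-j}B$ with $\ell\le j<h$, then
$$g(T^ix)=\omega(T^jx)_{h-1-j+i}\qquad(0\le i\le\ell).$$
By stationarity of $\Theta$, this word has the law of $(\Theta_0,\dots,\Theta_\ell)$ conditionally on each non-null set $T^{-j}B\cap\{\eta=e\}$.

Let $U$ be this word on $G$. On each non-null set $\{\eta=e\}\setminus G$, use non-atomicity to define $U$ with the same conditional law. ∎

## 3. Block moves

In Sections 3 and 4, $\xi=(\xi_i)_{i\in\mathbb Z}$ is a stationary sequence with values in $E$. We treat two cases together:

* **Case (P):** $E=\mathbb R^d$ and $\xi$ is ergodic.
* **Case (L):** $E=\mathbb Z^d$ and $\xi$ is arbitrary.

For an integer $a\ge1$, let $\mathcal Q_a$ be the following finite partition of $E$. Its *outer cell* is $E\setminus[-a,a)^d$. Its *inner cells* are the non-empty intersections with $E$ of the half-open dyadic cubes of side $2^{-a}$ in $[-a,a)^d$. The partition $\mathcal Q_{a'}$ refines $\mathcal Q_a$ when $a'\ge a$. In case (L), inner cells are singletons.

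Write $\langle y\rangle_a$ for the cell containing $y$. We apply this notation to words letter by letter.

**Lemma 2.** *Fix $a\ge1$ and $\kappa>0$. For every sufficiently large $N$ there are an integer $A\ge a$, a constant $C$, a finite probability space $(\mathcal W,\lambda)$, a map $v:\mathcal W\to\mathcal Q_a^N$, and a Borel map $R:E^N\times\mathcal W\to E^N$ with the following properties.*

*(i) For all $z,w$ we have $S_NR(z,w)=S_Nz$ and $\Delta_N(R(z,w),z)\le C$.*

*(ii) The word $\langle R(z,w)\rangle_a$ depends only on $\langle z\rangle_A$ and $w$. In case (P), $R(z,w)$ is a rearrangement of $z$ by a permutation depending only on $\langle z\rangle_A$ and $w$.*

*(iii) Let $\mathbf z=(\xi_0,\dots,\xi_{N-1})$, and let $\mathbf w\sim\lambda$ be independent of $\mathbf z$. Then $v(\mathbf w)$ has the law of $\langle\mathbf z\rangle_a$, and*
$$\mathbb E\,\#\{i:\langle R(\mathbf z,\mathbf w)_i\rangle_a\ne v(\mathbf w)_i\}\le\kappa N .$$

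*(iv) In case (P), if $\xi$ is i.i.d., then $R(\mathbf z,\mathbf w)$ has the law of $\mathbf z$.*

*Proof.* Call $z\in E^N$ *tame* if all its entries lie in $[-A,A)^d$. Tameness is determined by $\langle z\rangle_A$. Given $N$, choose $A\ge a$ so that $\mathbf z$ is tame with probability at least $1-\kappa/2$. If $z$ is not tame, put $R(z,w)=z$. Such words contribute at most $\kappa N/2$ to the expectation in (iii). It remains to define $R$ on tame words.

*Case (P).* Order the cells of $\mathcal Q_a$. For a word $u$ and a permutation $\tau$ of $\{0,\dots,N-1\}$, write $(u\circ\tau)_i=u_{\tau(i)}$. For $u\in\mathcal Q_a^N$, let $u^\uparrow$ be its non-decreasing rearrangement, and fix a permutation $\pi_u$ with $u\circ\pi_u=u^\uparrow$. Set
$$\mathcal W=\{(u,\tau):u^\uparrow\circ\tau=u\},\qquad v(u,\tau)=u.$$
Under $\lambda$, let $u$ have the law of $\langle\mathbf z\rangle_a$, and let $\tau$ be conditionally uniform among the permutations with $u^\uparrow\circ\tau=u$. For tame $z$ put
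$$R(z,(u,\tau))=z\circ\pi_{\langle z\rangle_a}\circ\tau .$$
Then (ii) holds, and (i) holds with $C=2AN$.

For tame $z$, the words compared in (iii) are $\langle z\rangle_a^\uparrow\circ\tau$ and $u^\uparrow\circ\tau$. They differ in as many places as the sorted words $\langle z\rangle_a^\uparrow$ and $u^\uparrow$ do. This number is at most
$$\sum_{c\in\mathcal Q_a}\big|\#\{i:\langle z_i\rangle_a\le c\}-\#\{i:u_i\le c\}\big|.$$
For $z=\mathbf z$, the ergodic theorem shows that the two counts in each term, divided by $N$, converge in $L^1$ to the same constant. So the sum has expectation at most $\kappa N/2$ for large $N$. This proves (iii).

Suppose $\xi$ is i.i.d. For a permutation $t$,
$$\lambda(\tau=t)=\sum_{s\text{ sorted}}\frac{\lambda(u=s\circ t)}{\#\{t':s\circ t'=s\}} .$$
By exchangeability this does not depend on $t$. Thus $\tau$ is uniform, and so $\pi_{\langle\mathbf z\rangle_a}\circ\tau$ is uniform and independent of $\mathbf z$. The restriction of the law of $\mathbf z$ to the tame words is invariant under permutations. This proves (iv).

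*Case (L).* Let $\mathcal W=\mathcal Q_a^N$, let $\lambda$ be the law of $\langle\mathbf z\rangle_a$, and let $v$ be the identity. Fix a point $\hat c$ in each cell $c$. For tame $z$ put
$$R(z,w)=\Big(\hat w_0,\dots,\hat w_{N-2},\ S_Nz-\sum_{i=0}^{N-2}\hat w_i\Big).$$
There are finitely many tame words, and each is determined by $\langle z\rangle_A$. This gives (i) and (ii). For tame $z$, only the last letter can disagree with $v(w)$. So (iii) holds when $N\ge2/\kappa$. ∎

### Controls

Fix the data of Lemma 2, and let
$$\mathcal A=\{*\}\cup(\{0,\dots,N-1\}\times\mathcal W).$$
A *control* is a sequence $\theta\in\mathcal A^{\mathbb Z}$. An integer interval $[s,s+N)$ is a *block of $\theta$ with label $w$* if $\theta_{s+i}=(i,w)$ for $0\le i<N$. Distinct blocks are disjoint.

For $z\in E^{\mathbb Z}$, define $\Phi[\theta]z$ by applying $R(\cdot,w)$ on each block, where $w$ is its label, and leaving all other entries unchanged. This operation has two properties.

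**(Φ1)** It commutes with the simultaneous shift of $\theta$ and $z$. The entry $(\Phi[\theta]z)_i$ depends only on $\theta$ and $z$ on $(i-N,i+N)$.

**(Φ2)** We have $S_n(\Phi[\theta]z)-S_nz=\varphi_n-\varphi_0$, where $|\varphi_t|\le C$ and $\varphi_t$ depends only on $\theta$ and $z$ on $(t-N,t+N)$.

To see (Φ2), put $\varphi_t=\sum_{s\le i<t}(\Phi[\theta]z-z)_i$ if $t$ lies in a block $[s,s+N)$, and $\varphi_t=0$ otherwise. Lemma 2(i) gives $|\varphi_t|\le C$ and $\varphi_{t+1}-\varphi_t=(\Phi[\theta]z-z)_t$.

The *random control of intensity $\delta$* is the following stationary process. With probability $1-\delta$ it is identically $*$. With probability $\delta$ it tiles $\mathbb Z$ by blocks, with a uniform offset modulo $N$ and independent labels of law $\lambda$. This process need not be ergodic; Lemma 1 does not require ergodicity.

## 4. The construction

Fix positive sequences $b_n\to\infty$ and $p_n$, and numbers $\delta_k\in(0,1]$ with $\sum_k\delta_k=\infty$.

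### Choice of parameters

Start with $r_1=A_0=1$ and $M_0=D_0=\Gamma_0=0$. At stage $k\ge1$ the integer $r_k$ is known. Put $J_k=[-r_k,r_k]\cap\mathbb Z$ and make the following choices in order.

**Step 1.** Choose an integer $a_k\ge A_{k-1}$ so large that
$$r_k2^{-a_k}\le2^{-k},\qquad \mathbb P\big(\xi_i\notin[-a_k,a_k)^d\text{ for some }i\in J_k\big)\le2^{-k}. \tag{3}$$
The *$k$-name* of a sequence $z$ is $[z]_k=(\langle z_i\rangle_{a_k})_{i\in J_k}$. Call it *inner* if all its cells are inner.

**Step 2.** Apply Lemma 2 with $a=a_k$, $\kappa=2^{-k-1}/|J_k|$, and a length $N_k\ge2^{k+1}|J_k|$. This gives $A_k$, $C_k$, $v_k$ and an operation $\Phi_k$. Let $\Theta^k$ be the corresponding random control of intensity $\delta_k$. Put
$$D_k=N_1+\dots+N_k,\qquad \Gamma_k=2(C_1+\dots+C_k).$$

**Step 3.** Choose an integer $M_k\ge r_k+4D_k$ such that
$$b_n\ge2\Gamma_k+3\qquad\text{for all }n\ge M_k. \tag{4}$$
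Put $r_{k+1}=M_k+D_k$. In particular $M_k>M_{k-1}$ and $r_{k+1}\ge r_k+N_k$.

**Step 4.** We define two controls $\theta^k,\psi^k$ depending on $x\in X$. Let $\eta_k$ be the finite-valued function recording the restrictions to $J_{k+1}$ of all $\theta^j,\psi^j$ with $j<k$. Apply Lemma 1 to $\eta_k$ and $\Theta^k$, with
$$\ell=2r_{k+1},\qquad \gamma=2^{-k}\min(1,p_1,\dots,p_{M_k}).$$
This gives $g_k$ and $U_k$. Set
$$\theta^k_i=g_k\circ T^{\,i+r_{k+1}}\quad(i\ge-r_{k+1}),\qquad \psi^k_i=(U_k)_{i+r_{k+1}}\quad(i\in J_{k+1}),$$
and let all other entries be $*$. This completes stage $k$.

The control $\theta^k$ is generated by the dynamics. The control $\psi^k$ has exactly the law of $\Theta^k$ on $J_{k+1}$.

For $j\ge k$, the function $\eta_j$ determines $\eta_k,\psi^k,\dots,\psi^{j-1}$, and $\psi^j$ is independent of $\eta_j$. Hence, for each $k$,
$$\eta_k,\ \psi^k,\ \psi^{k+1},\dots\quad\text{are independent}. \tag{5}$$
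Let $G_k$ be the event that $\theta^j=\psi^j$ on $J_{j+1}$ for every $j\ge k$. Then
$$m(G_k^c)\le2^{1-k}\min(1,p_1,\dots,p_{M_k}). \tag{6}$$

### The approximating sequences

Realise $\xi$ as the coordinate process on $\Omega=E^{\mathbb Z}$. We work on $X\times\Omega$ with the product measure $\mathbb P$. For $k\le K$ define
$$Y^{k,K}=\Phi_k[\theta^k]\cdots\Phi_K[\theta^K]\,\xi,\qquad Z^{k,K}=\Phi_k[\psi^k]\cdots\Phi_K[\psi^K]\,\xi,$$
and put $Y^{K+1,K}=Z^{K+1,K}=\xi$. The operation with the longest blocks acts first.

By (Φ2), for all $n$,
$$\Delta_n(Y^{1,K},Y^{k,K})\le\Gamma_{k-1},\qquad \Delta_n(Z^{1,K},Z^{k,K})\le\Gamma_{k-1}. \tag{7}$$
Moreover,
$$\text{on }G_k,\qquad Y^{k,K}_i=Z^{k,K}_i\quad\text{for }|i|\le M_k+D_{k-1}. \tag{8}$$
This follows by downward induction on $k$. If the inputs and the controls at level $k$ agree on $J_{k+1}$, then by (Φ1) the outputs agree for $|i|\le r_{k+1}-N_k=M_k+D_{k-1}$. This range contains $J_k$.

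Call level $k$ *active* if $\psi^k$ is not identically $*$. These events are independent and have probabilities $\delta_k$. If level $k$ is active, the blocks of $\psi^k$ cover $J_k$. In that case, write the word $v_k(w)$ along each block, where $w$ is its label, and let $V_k$ be the resulting word on $J_k$. It depends only on $\psi^k$.

Let $d_{TV}$ denote the total variation distance between laws, defined as a supremum over events.

**Lemma 3.** *For $k\le K$:*

*(a) $d_{TV}([Z^{k,K}]_k,[\xi]_k)\le2^{1-k}$;*

*(b) $\mathbb P(k\text{ is active and }[Z^{k,K}]_k\ne V_k)\le2^{1-k}$.*

*Proof.* First consider $\xi'=\Phi_k[\psi^k]\xi$, and condition on level $k$ being active.

Each $i\in J_k$ has a uniformly distributed position in its block. Given the offset, the restriction of $\xi$ to this block and the label of the block are distributed as $(\mathbf z,\mathbf w)$ in Lemma 2(iii). So the letters of $[\xi']_k$ and $V_k$ at $i$ differ with probability at most $2^{-k-1}/|J_k|$. Therefore
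$$\mathbb P([\xi']_k\ne V_k\mid k\text{ active})\le2^{-k-1}. \tag{9}$$

The interval $J_k$ lies in a single block except with conditional probability at most $|J_k|/N_k\le2^{-k-1}$. Given any offset for which it does, $V_k$ has the law of $[\xi]_k$, by Lemma 2(iii) and stationarity. If level $k$ is inactive, then $\xi'=\xi$. Together with (9), these facts give
$$d_{TV}([\xi']_k,[\xi]_k)\le2^{-k}. \tag{10}$$

Now use downward induction on $k$, noting that (a) is trivial for $k=K+1$. Both $Z^{k+1,K}$ and $\xi$ are independent of $\psi^k$. By (a) for $k+1$, the pairs
$$(\psi^k,[Z^{k+1,K}]_{k+1})\qquad\text{and}\qquad(\psi^k,[\xi]_{k+1})$$
are within $2^{-k}$ in total variation.

We have $a_{k+1}\ge A_k\ge a_k$ and $r_{k+1}\ge r_k+N_k$. So Lemma 2(ii) shows that $[\Phi_k[\psi^k]z]_k$ is a function of $(\psi^k,[z]_{k+1})$. Hence $(\psi^k,[Z^{k,K}]_k)$ and $(\psi^k,[\xi']_k)$ are also within $2^{-k}$. Now (a) follows from (10), and (b) from (9). ∎

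The next lemma says that the auxiliary sequence $\xi$ is forgotten.

**Lemma 4.** *For each $i\in\mathbb Z$, the variables $Y_i^{1,K}$ and $Z_i^{1,K}$ converge in probability as $K\to\infty$. Their limits $Y_i$ and $Z_i$ are functions of $x\in X$ alone.*

*Proof.* Fix $k\ge2$ with $M_{k-1}\ge|i|$, so that $|i|+D_{k-1}\le r_k$. Let $t$ be the first active level with $t\ge k$. It is almost surely finite, by independence and $\sum_j\delta_j=\infty$.

Restrict $V_t$ to $J_k$, and replace each letter by the cell of $\mathcal Q_{a_k}$ containing it. Call the resulting word $O_k$. It is a function of $x$ and does not depend on $K$.

If $t\le K$, then $Z^{k,K}=Z^{t,K}$, because inactive levels do nothing. By Lemma 3(b),
$$\mathbb P([Z^{k,K}]_k\ne O_k)\le\mathbb P(t>K)+\sum_{j\ge k}2^{1-j}=\mathbb P(t>K)+4\cdot2^{-k}.$$
By Lemma 3(a) and (3), the name $[Z^{k,K}]_k$ is inner except with probability at most $3\cdot2^{-k}$. Using also (6) and (8), we find that
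$$[Y^{k,K}]_k=[Z^{k,K}]_k=O_k,\quad\text{and this name is inner}, \tag{11}$$
outside an event of probability at most $\mathbb P(t>K)+9\cdot2^{-k}$.

We need a deterministic observation. Suppose $z$ and $z'$ have the same inner $k$-name. Apply $\Phi_1\cdots\Phi_{k-1}$ to both, with the same arbitrary controls. Then the two outputs differ by at most $2^{-a_k}$ at position $i$.

In case (L) this follows from (Φ1), since $z=z'$ on $J_k$. In case (P), consider the property that two sequences lie in the same inner cell of $\mathcal Q_{a_k}$ at each position of $[-\rho,\rho]$. For $j<k$ we have $a_k\ge A_j$. So by Lemma 2(ii), $\Phi_j$ applies the same permutation to both sequences on every block inside $[-\rho,\rho]$. The property therefore passes to the outputs, with $\rho-N_j$ in place of $\rho$. Starting from $\rho=r_k$, we end with $\rho=r_k-D_{k-1}\ge|i|$. This proves the observation.

For each possible $k$-name, fix a sequence having that name. Let $o_k(x)$ be the sequence chosen for $O_k(x)$, and put
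$$h_k=\big(\Phi_1[\theta^1]\cdots\Phi_{k-1}[\theta^{k-1}]\,o_k\big)_i .$$
This is a function of $x$. By (11), the observation and (3),
$$\limsup_{K\to\infty}\mathbb P\big(|Y_i^{1,K}-h_k|>2^{-k}\big)\le9\cdot2^{-k}.$$
This holds for all large $k$. Hence $(Y_i^{1,K})_K$ is Cauchy in probability, and its limit is also the limit in probability of the functions $h_k$. It is therefore a function of $x$. The same argument, with $\psi^j$ in place of $\theta^j$, applies to $Z_i^{1,K}$. ∎

Define $f=Y_0$.

**Lemma 5.** *For $i\ge0$ we have $Y_i=f\circ T^i$ almost surely. In case (P), $f$ has the law of $\xi_0$.*

*Proof.* By (Φ1), $Y_i^{1,K}$ involves the control $\theta^k$ only at positions within distance $D_k\le r_{k+1}$ of $i$. For $j\ge-r_{k+1}$ and $i\ge0$ we have $\theta^k_{j+i}=\theta^k_j\circ T^i$. Writing $T_\Omega$ for the shift on $\Omega$, we obtain
$$Y_i^{1,K}=Y_0^{1,K}\circ(T\times T_\Omega)^i\qquad(i\ge0). \tag{12}$$
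Letting $K\to\infty$ gives the first claim.

In case (P), $\Phi_k$ only permutes entries within disjoint intervals of length $N_k$. So for any Borel set $F$,
$$\Big|\sum_{i=0}^{n-1}1_F(Y_i^{1,K})-\sum_{i=0}^{n-1}1_F(\xi_i)\Big|\le2D_K .$$
Take expectations, use (12), divide by $n$ and let $n\to\infty$. This shows that $Y_0^{1,K}$ has the law of $\xi_0$ for every $K$. Hence so does its limit $f$. ∎

## 5. Proof of Theorem A

Use case (P), with $\xi$ i.i.d. of law $\nu$ and $\delta_k=1$ for all $k$. By Lemma 5, $f$ has law $\nu$.

**The approximation (1).** Given the offset of $\psi^k$, its blocks are fixed disjoint intervals with independent labels. By Lemma 2(iv), $\Phi_k[\psi^k]$ therefore maps an i.i.d. $\nu$-sequence independent of $\psi^k$ to an i.i.d. $\nu$-sequence.

By (5) and downward induction, every $Z^{k,K}$ is i.i.d. with law $\nu$. So is the limit $\zeta=(Z_i)_{i\ge0}$, which is defined on $X$ by Lemma 4.

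Given $n\ge1$, choose $k$ with $M_{k-1}<n\le M_k$. On $G_k$, (7) and (8) give
$$\Delta_n(Y^{1,K},Z^{1,K})\le2\Gamma_{k-1}\qquad(K\ge k).$$
Letting $K\to\infty$, we get $\Delta_n(f,\zeta)\le2\Gamma_{k-1}$ almost surely on $G_k$. We have $2\Gamma_{k-1}\le b_n$, by (4) if $k\ge2$ and trivially if $k=1$. Finally, $m(G_k^c)\le p_n$ by (6). This proves (1).

**The local limit theorem.** Assume (2). Decreasing $b_n$ and $p_n$ before making the construction, we may suppose that $b_n=o(s_n)$ and $p_n=o(s_n^{-d})$. Put
$$\varepsilon_n=\sup\big\{|\nu^{*n'}(y)-\nu^{*n'}(y')|:\ n/2\le n'\le n,\ \ y,y'\in\mathbb Z^d,\ \ |y-y'|\le b_n\big\}.$$
By regular variation, $s_{n'}/s_n$ is bounded away from $0$ in this range. Thus (2) and the uniform continuity of $\varrho$ give $\varepsilon_n=o(s_n^{-d})$.

Let $M_{k-1}<n\le M_k$ and $K\ge k$. Write $D=D_{k-1}$, so that $D\le n/4$ by Step 3. Consider
$$Y'=\Phi_1[\theta^1]\cdots\Phi_{k-1}[\theta^{k-1}]\,Z^{k,K}.$$
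By (8) and (Φ1), $S_nY'=S_nY^{1,K}$ on $G_k$. By (Φ2),
$$S_nY'=S_nZ^{k,K}+\Lambda,\qquad \Lambda\in\mathbb Z^d,\quad|\Lambda|\le\Gamma_{k-1}\le b_n .$$
By (Φ1) and (Φ2), $\Lambda$ depends only on the entries of $Z^{k,K}$ and $\theta^1,\dots,\theta^{k-1}$ at positions $i$ with $|i|<D$ or $|i-n|<D$. These positions lie in $J_{k+1}$, so the control entries involved are determined by $\eta_k$.

The sequence $Z^{k,K}$ is i.i.d. and, by (5), independent of $\eta_k$. Consequently
$$\Sigma=\sum_{D\le i<n-D}Z_i^{k,K}$$
has law $\nu^{*(n-2D)}$ and is independent of the pair $(\Lambda,\ S_nZ^{k,K}-\Sigma)$. Conditioning on this pair gives, for every $y\in\mathbb Z^d$,
$$|\mathbb P(S_nY'=y)-\mathbb P(S_nZ^{k,K}=y)|\le\varepsilon_n .$$
Hence $|\mathbb P(S_nY^{1,K}=y)-\nu^{*n}(y)|\le\varepsilon_n+p_n$.

The $\mathbb Z^d$-valued variables $S_nY^{1,K}$ converge in probability to $S_nf$. Therefore
$$\sup_y|m(S_nf=y)-\nu^{*n}(y)|\le\varepsilon_n+p_n=o(s_n^{-d}).$$
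This completes the proof. ∎

## 6. Proof of Theorem B

If $\xi$ is ergodic, we apply case (P) to its two-sided extension. Lemma 5 then gives the assertion about the law of $f$.

Otherwise we first round $\xi$ to the lattice. Let $U$ be uniform on $[0,1)^d$ and independent of $\xi$. Taking integer and fractional parts coordinatewise, put
$$\tilde\xi_i=\lfloor U+S_{i+1}\xi\rfloor-\lfloor U+S_i\xi\rfloor=\big\lfloor\{U+S_i\xi\}+\xi_i\big\rfloor .$$
For each $i$, the fractional part $\{U+S_i\xi\}$ is uniform and independent of $\xi$. So $\tilde\xi$ is stationary. Also $\Delta_n(\xi,\tilde\xi)\le1$ for all $n$. Any copy of $\tilde\xi$ can be joined, on an extension, to a copy of $\xi$ satisfying this bound, by sampling from the conditional law. We apply case (L) to the two-sided extension of $\tilde\xi$.

It therefore suffices to find, in cases (P) and (L), copies $\xi^{(n)}$ such that
$$\mathbb P(\Delta_n(f,\xi^{(n)})>b_n-1)\to0.$$

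Make the construction with $\delta_k=1/k$ and $p_n=1$. Let $M_{k-1}<n\le M_k$ with $k\ge2$. We make four comparisons.

1. By Lemmas 4 and 5, we can choose $K>k$ so that $\Delta_n(f,Y^{1,K})\le1$ except with probability at most $2^{-k}$.

2. By (7), $\Delta_n(Y^{1,K},Y^{k,K})\le\Gamma_{k-1}$.

3. If $G_k$ occurs and level $k$ is inactive, then (8) gives $Y^{k,K}=Z^{k,K}=Z^{k+1,K}$ on $[0,n)$. This fails with probability at most $2^{1-k}+1/k$.

4. By Lemma 3(a) and maximal coupling, an extension carries a copy $\xi^{(n)}$ of $\xi$ with $[\xi^{(n)}]_{k+1}=[Z^{k+1,K}]_{k+1}$ except with probability at most $2^{-k}$. By (3), the name $[\xi^{(n)}]_{k+1}$ is inner except with probability at most $2^{-k-1}$. When the names agree and are inner,
$$\Delta_n(Z^{k+1,K},\xi^{(n)})\le r_{k+1}2^{-a_{k+1}}\le1 .$$

Together these give
$$\mathbb P\big(\Delta_n(f,\xi^{(n)})>\Gamma_{k-1}+2\big)\le\frac1k+5\cdot2^{-k}.$$
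By (4), $\Gamma_{k-1}+2\le b_n-1$. Since $k\to\infty$ as $n\to\infty$, the theorem follows. ∎

## 7. Proofs of the corollaries

We use two standard facts from [Bi, §§3 and 12]. First, a perturbation whose uniform norm tends to $0$ in probability does not affect weak convergence in the $J_1$ topology. Second, for every càdlàg path $w$ on $[0,1]$, the paths $t\mapsto w(\lfloor nt\rfloor/n)$ converge to $w$ in that topology.

*Proof of Corollary C.* (a) Apply Theorem A to $\nu=S_\alpha(\sigma,\beta,0)$, with error sequence $\min(\sqrt{b_n},n^{1/(2\alpha)})$ and $p_n=2^{-n}$. On an extension there is a Lévy motion $L$ with $L_n=S_n\zeta$ for all $n$. The Borel–Cantelli lemma gives the almost sure statement.

By the scaling rules for stable laws [ST, §1.2], the variables $n^{-1/\alpha}(\zeta_i-e_n)$ are i.i.d. with the law of $L_{1/n}$. So the process $n^{-1/\alpha}(S_{\lfloor nt\rfloor}\zeta-\lfloor nt\rfloor e_n)$ has the law of $(L_{\lfloor nt\rfloor/n})_t$, which converges to $L$. Since $n^{-1/\alpha}\Delta_n(f,\zeta)\to0$ in probability, the same limit holds for $f$.

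(b) Let $s_n$ be the normalising sequence of the $\nu$-random walk. It is regularly varying of positive index, and the walk satisfies the functional limit theorem by [Sk]. Theorem A with $b_n=\sqrt{s_n}$ and $p_n=2^{-n}$ transfers this theorem to $f$. In the lattice case, (2) holds by Gnedenko's local limit theorem [IL, Theorem 4.2.1], with $\varrho$ the stable density. So the second part of Theorem A applies. ∎

*Proof of Corollary D.* Since $H>0$, we have $W_0=0$. Apply Theorem B to $\xi_i=W_{i+1}-W_i$ with $b_n=n^{H/2}$.

By self-similarity, $(n^{-H}S_{\lfloor nt\rfloor}\xi)_t$ has the law of $(W_{\lfloor nt\rfloor/n})_t$. The difference $W_t-W_{\lfloor nt\rfloor/n}$ has the law of $(t-\lfloor nt\rfloor/n)^HW_1$, so it tends to $0$ in probability. Thus the rescaled sums of $\xi$ converge to $W$ in finite-dimensional distributions. If $W$ is càdlàg, they also converge in the $J_1$ topology.

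For each fixed integer $q\ge1$, we have $n^{-H}\Delta_{qn}(f,\xi^{(qn)})\to0$ in probability. Both conclusions therefore pass to $f$. ∎

## 8. Sharpness

The error in Theorems A and B cannot be made bounded, or even tight.

**Proposition E.** *Suppose $T$ has zero entropy and $\nu$ is not a point mass. Let $f:X\to\mathbb R^d$ be measurable, and let $\xi^{(n)}$ be i.i.d. $\nu$-sequences on extensions of $(X,m)$. Then for every constant $C$,*
$$\mathbb P\big(\Delta_n(f,\xi^{(n)})\le C\big)\to0 .$$

*Proof.* Projecting to a suitable coordinate, we may assume $d=1$. Let $\xi$ be i.i.d. with law $\nu$. The concentration function of $S_\ell\xi$ tends to zero as $\ell\to\infty$ [P, Chapter III]. So we can fix $\ell$ and a median $c$ of $S_\ell\xi$ with $\mathbb P(|S_\ell\xi-c|\le2C)\le1/4$. Then
$$\mathbb P(S_\ell\xi\ge c-2C)\le\tfrac34,\qquad \mathbb P(S_\ell\xi\le c+2C)\le\tfrac34 .$$

Let $q=\lfloor n/\ell\rfloor$, and let $\chi\in\{0,1\}^q$ record which of the sums $S_\ell f\circ T^{i\ell}$, $0\le i<q$, exceed $c$. Since $T^\ell$ has zero entropy, $\chi$ has Shannon entropy $o(q)$. Apply Markov's inequality to its information function. With probability $1-o(1)$, $\chi$ takes a value of probability at least $(4/5)^q$. There are at most $(5/4)^q$ such values.

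If $\Delta_n(f,\xi^{(n)})\le C$, each of the $q$ block sums of $\xi^{(n)}$ is within $2C$ of the corresponding block sum of $f$. A prescribed value of $\chi$ then forces $q$ independent events for $\xi^{(n)}$, each of probability at most $3/4$. Hence the probability in question is at most $o(1)+(15/16)^q$. ∎

**Theorem B has no almost sure version, even for ergodic $\xi$.** Let $\xi$ vanish on a uniformly chosen parity class and be i.i.d. Cauchy on the other. This sequence is stationary and ergodic. Suppose a single coupling gave $S_nf-S_n\xi=o(n)$ almost surely. Then $f\circ T^n-\xi_n=o(n)$. By the Borel–Cantelli lemma, the $T^2$-invariant set $\{x:f(T^{2n}x)/n\to0\}$ would coincide almost surely with the event that $\xi$ vanishes at even times. It would have measure $1/2$, which is impossible if $T^2$ is ergodic.

**Ergodicity cannot be dropped from the last sentence of Theorem B.** Let all $\xi_i$ equal one fair random sign, let $b_n=o(n)$, and let $T$ be ergodic. If $f$ has the law of $\xi_0$, then $S_nf/n\to0$ almost surely, whereas $|S_n\xi|=n$.
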